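\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Dimension-Free Comparison of Discrete and Semiclassical\\ Ground State Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A potential $V:\R^d\to\R_{\ge0}$ defines a discrete Schr\"odinger operator on $\theta\Z^d$ and a semiclassical one on $\R^d$. Detherage, Srivastava, and Stier bounded the discrete ground state energy (g.s.e.) by the continuous one, and proved two approximate converses. We prove the following.
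\begin{enumerate}
\item[(i)] The converse holds with no loss, for every locally integrable $V$ and all $\theta$ and $d$, once the discrete potential is replaced by a local average.
\item[(ii)] If $\partial_i^2V\le M_i$ and $M=\sum_iM_i$, the two energies differ by at most $\theta^2M/8$ for all $\theta$. As $\theta\to0$, the continuous minus the discrete g.s.e.\ lies between $-(\frac1{12}+o(1))\theta^2M$ and $(\frac1{24}+o(1))\theta^2M$. All three constants are optimal.
\item[(iii)] The ratio of the energies tends to $1$ for every nonzero periodic $C^{1,1}$ potential. This fails under every weaker modulus of continuity for $\nabla V$.
\item[(iv)] The constant-factor converse for bounded potentials holds with a constant independent of $d$, in place of one exponential in $d$.
\end{enumerate}
The main tools are spline interpolation of the density of a test function, and an estimate for ground states which bounds the kinetic and potential discretization errors jointly.
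\end{abstract}

\section{Introduction}

Fix a potential $V:\R^d\to\R_{\ge0}$ and a parameter $\theta>0$. Let $Lf(x)=\sum_{i=1}^d(2f(x)-f(x+\theta e_i)-f(x-\theta e_i))$ be the graph Laplacian of $\theta\Z^d$, and consider
\[
A_\theta[V]:=L+V\ \text{ on }\ell_2(\theta\Z^d),\qquad B_\theta[V]:=-\theta^2\Delta+V\ \text{ on }L^2(\R^d).
\]
We omit $[V]$ when the potential is clear. The \emph{ground state energies} of these operators are
\[
\mu(A_\theta)=\inf_{\|f\|=1}\Big(\ip f{Lf}+\sum_{x\in\theta\Z^d}V(x)f(x)^2\Big),\qquad
\mu(B_\theta)=\inf_{g\in H^1,\ \|g\|=1}\int_{\R^d}\theta^2|\nabla g|^2+Vg^2 .
\]
Lower bounds on $\mu(A_\theta)$ at fixed $\theta$ are needed for random walks on the Heisenberg group and for questions related to Property (T) \cite{BVZ,BZ,Oz}. With these uses in mind, Detherage, Srivastava, and Stier \cite{DSS} compared $\mu(A_\theta)$ with the more tractable $\mu(B_\theta)$. They proved that $\mu(A_\theta)\le\mu(B_\theta)$ when $V$ is continuous and periodic and $\theta$ is irrational. (Periodic always means $\Z^d$-periodic.) In the other direction they showed that
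\begin{equation}\label{eq:dss}
\mu(B_\theta)\le\Big(1+O\big(\theta^{\frac1{2(P+1)}}\big)\Big)\mu(A_\theta)+O\Big(\theta^{2-\frac{3P+1}{2P(P+1)}}\Big)
\end{equation}
for small $\theta$, provided $V$ is smooth, periodic, and $P$-coercive, a condition which limits the degeneracy of its minima.

Our goal is to find the sharp form of \eqref{eq:dss} and the regularity it requires.

\paragraph{Lossless lower bound for arbitrary $V$ and any $\theta$.}
Since $A_\theta$ sees $V$ only on a null set, a bound valid for all $V$ has to involve averaging. Let $U_1,U_2,U_3$ be independent and uniform on $[-\frac12,\frac12]^d$, and put
\[
S_\theta V(x):=\E\,V\big(x+\theta(U_1+U_2+U_3)\big).
\]

\begin{theorem}\label{thm:exact}
For every locally integrable $V:\R^d\to\R_{\ge0}$ and every $\theta>0$,
\[
\mu(B_\theta[V])\le\mu(A_\theta[S_\theta V]).
\]
\end{theorem}

The proof is in Section~\ref{sec:exact}. The statement is false with fewer than three uniform summands (Remark~\ref{rem:three}).

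\paragraph{Sharp bounds for semiconcave $V$.}
A one-sided bound on the second derivatives lets us remove the average.

\begin{definition}[Semiconcave]
A continuous $V$ is \emph{semiconcave with constants $M_1,\dots,M_d\ge0$} if $V(x)-\frac12\sum_iM_ix_i^2$ is concave in each variable separately. We write $M:=\sum_iM_i$.
\end{definition}

Every potential with Lipschitz gradient is semiconcave. In particular this covers all the potentials in \eqref{eq:dss}.

\begin{theorem}\label{thm:eighth}
Let $V:\R^d\to\R_{\ge0}$ be semiconcave. For every $\theta>0$,
\[
|\mu(A_\theta)-\mu(B_\theta)|\le\tfrac18\,\theta^2M .
\]
The constant $\frac18$ is best possible for each $d$ and $\theta$.
\end{theorem}

Thus \eqref{eq:dss} holds without the multiplicative loss, with an explicit additive error of order $\theta^2$, and without coercivity, periodicity, or any restriction on $\theta$. The proof is in Section~\ref{sec:sampling}. In the semiclassical regime the two directions have different optimal constants, which we determine in Section~\ref{sec:sharp}.

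\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that for all $d$, all $\theta>0$, and all semiconcave $V:\R^d\to\R_{\ge0}$,
\[
-\Big(\frac1{12}+C\kappa^{1/5}\Big)\theta^2M\ \le\ \mu(B_\theta)-\mu(A_\theta)\ \le\ \Big(\frac1{24}+C\kappa^{1/5}\Big)\theta^2M,
\qquad \kappa:=\theta^2\max_iM_i .
\]
Neither $\frac1{12}$ nor $\frac1{24}$ can be decreased. Moreover, for any $M_1,\dots,M_d$ there is a single periodic $V$ with these constants for which $\limsup_{\theta\to0}\theta^{-2}(\mu(B_\theta)-\mu(A_\theta))=M/24$.
\end{theorem}

\paragraph{The ratio for periodic $V$, small $\theta$.}
One would like the ratio of the two energies to tend to $1$ for all continuous periodic $V$, the class in which the upper bound of \cite{DSS} holds. This is false, and the threshold is exactly $C^{1,1}$.

\begin{theorem}\label{thm:ratio}
\begin{enumerate}
\item[(a)] If $V\ge0$ is periodic, semiconcave, and not identically zero, then $\mu(A_\theta)/\mu(B_\theta)\to1$ as $\theta\to0$.
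\item[(b)] Let $\omega$ be continuous, increasing, and concave on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. In every dimension there are a nonzero periodic $C^1$ potential $V\ge0$ with $|\nabla V(x)-\nabla V(y)|\le\omega(|x-y|)$ and irrationals $\theta_n\to0$ such that $\mu(A_{\theta_n})/\mu(B_{\theta_n})\to0$.
\end{enumerate}
\end{theorem}

For isolated wells of finite order we also get a rate, which improves as the wells become more degenerate.

\begin{corollary}\label{cor:rate}
Let $V\in C^2$ be periodic, with zero set $Z$ nonempty and finite modulo $\Z^d$. Suppose that $V\ge c\dist(\cdot,Z)^p$ and $|D^2V|\le c^{-1}\dist(\cdot,Z)^{p-2}$ for some $p>2$ and $c>0$. Then $\mu(A_\theta)/\mu(B_\theta)=1+O(\theta^{2p/(p+2)})$.
\end{corollary}

Both statements are proved in Section~\ref{sec:ratio}.

\paragraph{Dimension-free bound for bounded $V$.}
The last result, proved in Section~\ref{sec:bounded}, has the same hypotheses as the constant-factor bound of \cite{DSS}.

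\begin{theorem}\label{thm:bounded}
Let $V$ be measurable with $0\le V\le\Lambda\le1$ everywhere. Suppose that for all $y\in\theta\Z^d$ the mean of $V$ over $y+[0,\theta]^d$ is at most $a$ times its mean over $y+\{0,\theta\}^d$. Then
\[
\mu(B_\theta)\le e^{\sqrt\Lambda}\max\{1,a\}\,\mu(A_\theta).
\]
\end{theorem}

The constant in \cite{DSS} is $\max\{(3/2)^d+5\cdot3^d,\ 4(3/2)^da\}$. For $a\ge1$ no constant below $a$ is possible, as one sees by taking $V=\Lambda/a$ on $\theta\Z^d$ and $V=\Lambda$ elsewhere.

\paragraph{Example.}
The almost-Mathieu potential $V(x)=\lambda(2-2\cos2\pi x)$ has $M=8\pi^2\lambda$, so $|\mu(A_\theta)-\mu(B_\theta)|\le\lambda\pi^2\theta^2$. Put $w=\sqrt\lambda\sin2\pi x$. Expanding $\|\theta g'+wg\|^2\ge0$ gives $\mu(B_\theta)\ge\min(V-w^2+\theta w')\ge2\pi\sqrt\lambda\,\theta-\pi^2\theta^2$. Hence
\[
\mu(A_\theta)\ge2\pi\sqrt\lambda\,\theta-(1+\lambda)\pi^2\theta^2\qquad\text{for all }\theta,\lambda>0 .
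\]
The leading term is the harmonic oscillator energy, so the transfer loses nothing at first order.

\subsection{Related work}

Besides \cite{DSS}, the closest work is that of Becker, Wittsten, and Zworski \cite{BWZ}. They prove $\mu(A_\theta)/\mu(B_\theta)=1+O(\theta)$ for periodic $C^\infty$ potentials which exceed their minimum on the boundary of a fundamental domain, and show that this order is attained at nondegenerate wells. Their constants are not explicit. At nondegenerate wells Theorem~\ref{thm:eighth} gives the same order with an explicit constant, and for degenerate wells of finite order Corollary~\ref{cor:rate} gives a better order. Theorem~\ref{thm:ratio}(a) needs neither smoothness nor a barrier, but it gives no rate, so it does not subsume their estimate for general smooth degenerate wells. Eigenvalue asymptotics for lattice operators with nondegenerate wells appear in Klein and Rosenberger \cite{KR} and, for more general scalings, in Keller, Pettinari, and van de Ven \cite{KPV}.

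Comparing differential and finite difference eigenvalues by interpolation and averaging is a classical method; see Weinberger \cite{Wei} and Hubbard \cite{Hub}. Isometric embeddings of $\ell_2$ into $L^2$ were used for continuum limits by Nakamura and Tadano \cite{NT}. Lemma~\ref{lem:sampling} is a variant of the sampling argument of \cite{DSS}, and Section~\ref{sec:bounded} uses their test function and Fourier identities.

Several other ingredients are known. The spline identities and the quasi-interpolant of Section~\ref{sec:sharp} are standard \cite{dB}. The scalar inequality ending the proof of Lemma~\ref{lem:fisher} is the comparison of Jensen--Shannon divergence with Hellinger distance; see \cite{Top}. Lemma~\ref{lem:second} is a lattice version of $\int(f''-f'^2/f)^2\ge\int f''^2$, an inequality used for the Derrida--Lebowitz--Speer--Spohn equation; see \cite{JM}, and \cite{MRSS} for a related discretization. We twice use the principle behind Glaeser's inequality \cite{Gl}, that the slope of a nonnegative function is controlled by its value and its second derivative.

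\subsection{Preliminaries}

\paragraph{Scaling and test functions.}
Replacing $V$ by $V(\theta\,\cdot)$ reduces any statement at fixed $\theta$ to $\theta=1$, and changes $M_i$ to $m_i:=\theta^2M_i$. We take $\theta=1$, and drop it from the notation, in Sections \ref{sec:exact}, \ref{sec:sampling}, \ref{sec:sharp}, and \ref{sec:bounded}. Finitely supported $f\ge0$ suffice in the definition of $\mu(A)$. If $V$ is locally bounded, $g\in C_c^\infty$ suffice in that of $\mu(B)$. If $V$ is bounded and periodic, Floquet theory identifies $\mu(B_\theta)$ with the minimum of the same Rayleigh quotient over $H^1(\R^d/\Z^d)$. Both energies are additive for potentials of the form $\sum_iV_i(x_i)$. Following \cite{DSS}, a normalized function with energy within $\eps$ of the infimum is an \emph{$\eps$-pseudo-ground-state}, or \emph{$\eps$-p.g.s.}

\paragraph{Splines.}
Let $b_n$ be the $n$-fold convolution of $\mathbf 1_{[-1/2,1/2]}$. It is an even probability density of variance $n/12$, and for $n\ge2$ its integer translates sum to $1$. For $x\in\R^d$ we write $b_n(x)=\prod_ib_n(x_i)$, so that $SV=b_3*V$. In one dimension $b_2(x)=(1-|x|)_+$ and
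\begin{equation}\label{eq:spline}
b_3(x)=\tfrac12(\tfrac32+x)\,b_2(x+\tfrac12)+\tfrac12(\tfrac32-x)\,b_2(x-\tfrac12),\qquad b_3'(x)=b_2(x+\tfrac12)-b_2(x-\tfrac12).
\end{equation}

\paragraph{Averages of semiconcave functions.}
Let $X$ be a bounded random vector with independent coordinates and mean $x$. Jensen's inequality, applied in one variable at a time, gives
\begin{equation}\label{eq:jensen}
\E\,V(X)\le V(x)+\tfrac12\sum_im_i\operatorname{Var}(X_i).
\end{equation}

\section{Constructing a continuous p.g.s.\ via interpolation of the density}\label{sec:exact}

Here we prove Theorem~\ref{thm:exact}. We interpolate $f^2$ rather than $f$. The norm and the potential term then transform exactly, and only the Laplacian term needs an estimate.

\begin{lemma}\label{lem:fisher}
Let $f:\Z^d\to\R_{\ge0}$ be finitely supported and let $\rho(x)=\sum_kf(k)^2b_3(x-k)$. Then $\sqrt\rho\in H^1(\R^d)$ and $\|\nabla\sqrt\rho\|^2\le\ip f{Lf}$.
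\end{lemma}

\begin{proof}
Since $\rho\in C^1_c$, it suffices to show $\int_{\rho>0}|\nabla\rho|^2/(4\rho)\le\ip f{Lf}$. Indeed, $\sqrt{\rho+\eps}-\sqrt\eps$ then converges weakly to $\sqrt\rho$ in $H^1$.

First let $d=1$. Write $f(k)^2=c_k(1-u_k)$ and $f(k+1)^2=c_k(1+u_k)$ with $c_k\ge0$ and $|u_k|\le1$, and let $s_k=x-k-\frac12$. By \eqref{eq:spline},
\[
\rho(x)=\sum_kb_2(s_k)\,c_k(1+u_ks_k),\qquad \rho'(x)=2\sum_kb_2(s_k)\,c_ku_k .
\]
Cauchy--Schwarz gives $\rho'^2/(4\rho)\le\sum_kb_2(s_k)\,c_ku_k^2/(1+u_ks_k)$. For $|u|\le1$,
\[
\int_{-1}^1\frac{(1-|s|)u^2}{1+us}\,ds=\int_0^{|u|}\frac{2(|u|-v)}{1-v^2}\,dv\le\int_0^{|u|}\frac{2(|u|-v)}{(1-v^2)^{3/2}}\,dv=2-2\sqrt{1-u^2}.
\]
As $c_k(2-2\sqrt{1-u_k^2})=(f(k+1)-f(k))^2$, the case $d=1$ follows.

In general write $\rho(x_1,x')=\sum_{k'\in\Z^{d-1}}b_3(x'-k')\rho_{k'}(x_1)$, where $\rho_{k'}$ is the one-dimensional interpolant of $f(\cdot,k')^2$. By Cauchy--Schwarz again,
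\[
\frac{(\partial_1\rho)^2}{4\rho}\le\sum_{k'}b_3(x'-k')\frac{(\rho_{k'}')^2}{4\rho_{k'}} ,
\]
where terms with $\rho_{k'}=0$, and hence $\rho'_{k'}=0$, are omitted. The integral of the right side is at most $\sum_k(f(k+e_1)-f(k))^2$. The other coordinates are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function $g=\sqrt\rho$ satisfies $\|g\|=\|f\|$, $\int Vg^2=\sum_kSV(k)f(k)^2$, and $\|\nabla g\|^2\le\ip f{Lf}$. Take the infimum over $f$.
\end{proof}

\begin{remark}\label{rem:three}
Let $d=1$ and $V=t\mathbf 1_{|x|>1}$. For $n\le2$ we have $(b_n*V)(0)=0$, so $\mu(A[b_n*V])\le2$. On the other hand $\mu(B[V])\to\pi^2/4>2$ as $t\to\infty$.
\end{remark}

We will also use the one-dimensional density $K_R(x):=R^{-1}b_3(x/R)$. It has variance $R^2/4$, and Lemma~\ref{lem:fisher} applied to a point mass gives
\begin{equation}\label{eq:KR}
\|(\sqrt{K_R})'\|^2\le2/R^2 .
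\end{equation}

\section{Constructing a discrete p.g.s.\ via averaging}\label{sec:sampling}

Here we prove Theorem~\ref{thm:eighth} and the left inequality of Theorem~\ref{thm:sharp}. Let $IV(x):=\sum_kV(k)b_2(x-k)$ be the multilinear interpolant of $V$. We write $I_\theta V$ for its analogue on $\theta\Z^d$.

\begin{lemma}\label{lem:sampling}
For every $V\ge0$ we have $\mu(A[V])\le\mu(B[IV])$.
\end{lemma}

\begin{proof}
Given $g\in C_c^\infty$, let $f(k)$ be the norm of $g(\cdot+k)$ in $L^2(b_2\,dx)$. Then $\|f\|=\|g\|$ and $\sum Vf^2=\int(IV)g^2$. By the triangle inequality,
\[
\sum_k(f(k+e_i)-f(k))^2\le\sum_k\int b_2(x-k)(g(x+e_i)-g(x))^2\,dx=\|g(\cdot+e_i)-g\|^2\le\|\partial_ig\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eighth}]
Let $t_i$ be the fractional part of $x_i$. By \eqref{eq:jensen},
\begin{equation}\label{eq:SI}
SV\le V+\tfrac18\sum_im_i,\qquad IV\le V+\tfrac12\sum_im_it_i(1-t_i)\le V+\tfrac18\sum_im_i .
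\end{equation}
Now apply Theorem~\ref{thm:exact} and Lemma~\ref{lem:sampling}.

For optimality take $V(x)=\frac12\sum_im_i\dist(x_i,\Z+\frac12)^2$. It is constant on $\Z^d$, and testing $B$ with a Gaussian and with the constant function on the torus gives
\begin{equation}\label{eq:example}
\mu(A)=\tfrac18\sum_im_i,\qquad\mu(B)\le\min\Big\{\sum_i\sqrt{m_i/2},\ \tfrac1{24}\sum_im_i\Big\}.
\end{equation}
Letting all $m_i\to\infty$ shows that $\frac18$ cannot be decreased.
\end{proof}

\begin{proposition}\label{prop:twelfth}
For semiconcave $V\ge0$ we have $\mu(A)\le\mu(B)+\sum_im_i\big(\frac1{12}+\frac1{24}m_i^{1/4}\big)$.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty$ be an $\eps$-p.g.s.\ of $B$. For $s\in\R$ put $g_s(x_1,x')=\sqrt{K_R(x_1-s)}\,g(s,x')$. The energy of $g_s$ is at least $\mu(B)\|g_s\|^2$. Integrating in $s$ and using \eqref{eq:jensen} and \eqref{eq:KR}, we get
\[
\mu(B)\le\mu(B)+\eps-\|\partial_1g\|^2+2/R^2+m_1R^2/8 .
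\]
Optimizing in $R$, and repeating this in each coordinate, gives $\|\partial_ig\|^2\le\sqrt{m_i}+\eps$.

The function $\frac12t(1-t)-\frac1{12}$ has the periodic antiderivative $-\frac1{12}t(1-t)(1-2t)$, which is bounded by $\frac1{48}$ in absolute value. Integration by parts therefore gives $\int\frac12t_i(1-t_i)g^2\le\frac1{12}+\frac1{24}\|\partial_ig\|$. Use $g$ as a test function for $B[IV]$, apply \eqref{eq:SI} and Lemma~\ref{lem:sampling}, and let $\eps\to0$.
\end{proof}

\section{The sharp constant via an isometric interpolation}\label{sec:sharp}

We turn to the right inequality of Theorem~\ref{thm:sharp}. Two effects make $\mu(B)$ exceed $\mu(A)$. The lattice underestimates kinetic energy, and $V$ can be larger between lattice points than its lattice values suggest. For small $m$ these effects can reach $m/32$ (for $V=\frac m2x^2$) and $m/24$ (for $V=\frac m2\dist(x,\Z)^2$), so estimating them separately cannot give the theorem. We bound each by about $\frac1{24}$ of a nonnegative quantity, and show that for a ground state the two quantities sum to at most $m$.

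In this section $C$ denotes absolute constants. For $f=(f_k)\in\ell_2(\Z)$ put
\[
Y(f):=\ip f{(2L^2-\tfrac13L^3)f}\ \ge\ \tfrac23\|Lf\|^2 ,
\]
where the inequality holds because $0\le L\le4$.

\begin{proposition}\label{prop:G}
For each integer $N\ge2$ there is a linear isometry $G:\ell_2(\Z)\to L^2(\R;\ell_2)$, with range in $H^1$, which has the following property. Let $V:\R\to\R_{\ge0}$ be semiconcave with constant $m$, and put $\nu_k:=m+2V(k)-V(k+1)-V(k-1)\ge0$. Then for all nonnegative $f\in\ell_2(\Z)$,
\begin{align}
\|(Gf)'\|^2&\le\ip f{Lf}+\Big(\frac1{24}+\frac CN\Big)Y(f),\label{eq:kin}\\
\int V|Gf|^2&\le\sum_kV(k)f_k^2+\Big(\frac1{24}+\frac CN\Big)\sum_k\nu_kf_k^2+Cm\Big(\frac{\|f\|^2}N+N^4Y(f)\Big).\label{eq:pot}
\end{align}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Defining the test function}

Let $\phi=b_3+\frac18(2b_3-b_3(\cdot-1)-b_3(\cdot+1))$. This function is even and supported in $[-\frac52,\frac52]$. Its integer translates sum to $1$, and $\int x^2\phi=0$. Put $g=\sum_kf_k\phi(\cdot-k)$.

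The Gram matrices of the translates of $b_2$ and $b_3$ are convolution by $\frac16(1,4,1)$ and $\frac1{120}(1,26,66,26,1)$. These equal $1-L/6$ and $1-L/4+L^2/120$, respectively. Hence, using \eqref{eq:spline},
\begin{equation}\label{eq:gram}
\|g\|^2=\ip f{(1+\tfrac L8)^2(1-\tfrac L4+\tfrac{L^2}{120})f},\qquad\|g'\|^2=\ip f{(1+\tfrac L8)^2L(1-\tfrac L6)f}.
\end{equation}
The mass lost by $g$ is a sum of squares, because
\[
1-(1+\tfrac z8)^2(1-\tfrac z4+\tfrac{z^2}{120})=\frac{z^2}{7680}\big(287+(3+z)^2+2z(4-z)\big).
\]
Let $\tau$ be the shift, so that $(\tau-\tau^{-1})^*(\tau-\tau^{-1})=L(4-L)$. With $c=7680^{-1/2}$, define
\[
D_1=c\sqrt{287}\,L,\quad D_2=cL(3+L),\quad D_3=c\sqrt2\,L(\tau-\tau^{-1}),\qquad r_k=\sum_{n=1}^3(D_nf)_k^2 .
\]
Each $D_n$ annihilates constants, and is convolution by an even or odd kernel supported in $[-2,2]$. We have
\begin{equation}\label{eq:r}
\|g\|^2+\sum_kr_k=\|f\|^2,\qquad(Lf)_k^2\le Cr_k,\qquad\sum_kr_k\le CY(f).
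\end{equation}
We restore the lost mass in wide bumps. The components of $Gf$ are $g$ and the functions $(D_nf)_k\sqrt{K_R(\cdot-k)}$ for $1\le n\le3$ and $k\in\Z$. Here $R=10C_0N^2$, where $C_0\ge1$ is the absolute constant in \eqref{eq:Q0} below. By \eqref{eq:r}, $G$ is a linear isometry, and
\[
|Gf|^2=g^2+\sum_kr_kK_R(\cdot-k).
\]

\subsection{Laplacian term analysis}

For $z\ge0$,
\[
(1+\tfrac z8)^2z(1-\tfrac z6)=z+\tfrac1{12}z^2-\tfrac5{192}z^3-\tfrac1{384}z^4\le z+\tfrac1{24}(2z^2-\tfrac13z^3).
\]
So \eqref{eq:gram} gives $\|g'\|^2\le\ip f{Lf}+\frac1{24}Y(f)$. By \eqref{eq:KR} and \eqref{eq:r}, the other components contribute at most $CR^{-2}Y(f)$. This proves \eqref{eq:kin}.

\subsection{Potential term analysis}

By truncation and Fatou's lemma we may assume that $f$ is finitely supported. We will write $|Gf|^2-\sum_kf_k^2\delta_k$ as the second derivative of a compactly supported function $Q$, and bound $Q$ from below.

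\smallskip\noindent\emph{Step 1: a local quadratic form.}
Write $D_n(\cdot)$ for the kernel of $D_n$, and consider the signed measures
\[
\sigma_{jl}=\phi(x-j)\phi(x-l)\,dx+\sum_{n,k}D_n(k-j)D_n(k-l)\,\delta_k-\mathbf 1_{j=l}\,\delta_j .
\]
Polarizing the identity in \eqref{eq:r} shows that $\sigma_{jl}$ has total mass zero. It is invariant under $x\mapsto j+l-x$, so its first moment also vanishes. Therefore $q_{jl}(x):=\int(x-t)_+\,d\sigma_{jl}(t)$ is continuous, is bounded by $C$, satisfies $q_{jl}''=\sigma_{jl}$, and vanishes unless $|x-j|<\frac52$ and $|x-l|<\frac52$. The function $Q_0[f]:=\sum_{j,l}f_jf_lq_{jl}$ satisfies
\[
Q_0[f]''=g^2+\sum_k(r_k-f_k^2)\delta_k .
\]
The sum defining $Q_0$ is locally finite, so we can evaluate it on the constant sequence. The function $q=\sum_lq_{0l}$ has $q''=\phi-\delta_0$, and so $\int q=\frac12\int x^2\phi=0$. Thus $Q_0[1]=\sum_jq(\cdot-j)$ is periodic, has mean zero, and has second derivative $1-\sum_j\delta_j$. It follows that
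\begin{equation}\label{eq:bern}
Q_0[1](x)=\tfrac12(x-k-\tfrac12)^2-\tfrac1{24}\qquad\text{for }x\in[k,k+1].
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with a constant sequence.}
Fix $k$, and let $\alpha_k=\min\{f_k,f_{k+1}\}$, $\beta=f_{k+1}-f_k$, and $E=\sum_{|j-k|\le N}|(Lf)_j|$. For $|j-k|\le N$, the difference $f_{j+1}-f_j$ is within $E$ of $\beta$. Start at an endpoint of $[k,k+1]$ where $f=\alpha_k$, and move $N$ steps away from the other endpoint. Since $f\ge0$, this gives $0\le\alpha_k+N(E-|\beta|)$. Consequently
\[
|f_j-\alpha_k|\le3u\quad\text{for }k-2\le j\le k+3,\qquad\text{where }u:=\alpha_k/N+2E .
\]
Only these $j$ affect $Q_0[f]$ on $[k,k+1]$, so there $|Q_0[f]-\alpha_k^2Q_0[1]|\le C(\alpha_ku+u^2)\le C(\alpha_k^2/N+NE^2)$. By Cauchy--Schwarz and \eqref{eq:r}, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:Q0}
\big|Q_0[f]-\alpha_k^2Q_0[1]\big|\le C_0\Big(\frac{\alpha_k^2}N+N^2\sum_{|j-k|\le N}r_j\Big)\qquad\text{on }[k,k+1].
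\end{equation}
Note that $Q_0$, and hence $C_0$, does not depend on $R$.

\smallskip\noindent\emph{Step 3: the wide bumps absorb the error.}
Let $\xi$ have density $b_3$, and put $P(x)=\frac12(\E|x-R\xi|-|x|)$. Then $P$ is nonnegative and compactly supported, $P''=K_R-\delta_0$, and $\int P=R^2/8$. By symmetry $\E|x-R\xi|\ge R\,\E|\xi|=\frac{13}{32}R$. Hence $P(x)\ge R/10=C_0N^2$ for $|x|\le R/5$, and in particular for $|x|\le N+1$. Define
\[
Q=Q_0[f]+\sum_jr_jP(\cdot-j),\qquad H=\sum_kf_k^2\,b_2(\cdot-k),\qquad\gamma=\frac1{24}+\frac{C_0}N .
\]
Then $Q''=|Gf|^2-\sum_kf_k^2\delta_k$, and $H\ge\alpha_k^2$ on $[k,k+1]$. From \eqref{eq:r}, \eqref{eq:bern}, and \eqref{eq:Q0} we obtain
\[
Q+\gamma H\ge0,\qquad\int Q\le C\Big(\frac{\|f\|^2}N+N^4Y(f)\Big),
\]
where the second bound uses that $Q_0[1]$ has mean zero on each $[k,k+1]$.

If $W\ge0$ is compactly supported and $W''$ is a finite measure, then $\int V\,dW''\le m\int W$, as one sees by mollifying $V$ and integrating by parts. We apply this to $W=Q+\gamma H$. Since $\int V\,dH''=\sum_k(m-\nu_k)f_k^2$ and $\int H=\|f\|^2$, the result is
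\[
\int V|Gf|^2-\sum_kV(k)f_k^2\le\gamma\sum_k\nu_kf_k^2+m\int Q .
\]
This proves \eqref{eq:pot} and completes the proof of Proposition~\ref{prop:G}.\qed

\subsection{A joint bound for ground states}

We pass from $\Z^d$ to $\R^d$ one coordinate at a time. For $0\le j\le d$ and $f\in L^2(\R^j\times\Z^{d-j})$, put
\[
\cE_j(f)=\sum_{i\le j}\|\partial_if\|^2+\sum_{i>j}\|f(\cdot+e_i)-f\|^2+\int Vf^2,\qquad\mu_j=\inf_{\|f\|=1}\cE_j(f),
\]
with counting measure in the discrete variables. Thus $\mu_0=\mu(A)$ and $\mu_d=\mu(B)$. The following inequality is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:second}
For every strictly positive $f\in\ell_2(\Z)$,
\[
\sum_kX_k(f)\ge Y(f),\qquad\text{where }X_k(f):=\frac{(f_{k-1}f_{k+1}-f_k^2)^2+(f_kf_{k+2}-f_{k+1}^2)^2}{f_kf_{k+1}} .
\]
\end{lemma}

Fix $j\ge1$. Write points of $\R^{j-1}\times\Z^{d-j+1}$ as $(k,y)$, where $k$ is the $j$th coordinate, and let $f^y=f(\cdot,y)$. Put $\nu(x)=m_j+2V(x)-V(x+e_j)-V(x-e_j)\ge0$.

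\begin{lemma}\label{lem:joint}
Let $V\ge0$ be semiconcave. If $f\ge0$ is a normalized minimizer of $\cE_{j-1}$, then
\[
\int Y(f^y)\,dy+\int\nu f^2\le m_j .
\]
\end{lemma}

\begin{proof}
Write $\cE=\cE_{j-1}$, $\mu=\mu_{j-1}$, and $h^\pm=f(\cdot\pm e_j)$. These translates have finite energy because $V(\cdot\pm e_j)\le2V+m_j$, and
\begin{equation}\label{eq:translate}
\cE(h^+)+\cE(h^-)-2\mu=m_j-\int\nu f^2 .
\end{equation}
Let $h=h^\pm$, $s>0$, and $F=\sqrt{f^2+sh^2}$. Since the Euclidean norm is $1$-Lipschitz, each term of $\cE(F)$ is at most the corresponding term of $\cE(f)+s\cE(h)$. On the edge from $(k,y)$ to $(k+1,y)$ the saving is
\[
\eta_s(k,y)=2(F_kF_{k+1}-f_kf_{k+1}-sh_kh_{k+1})\ge0,
\]
where we suppress $y$. As $\cE(F)\ge(1+s)\mu$, we get $\int\eta_s/s\le\cE(h)-\mu$. We let $s\to0$ and use Fatou's lemma.

If exactly one of $f_k,f_{k+1}$ is zero, then $\eta_s/s\to\infty$ for one of the two choices of $h$. So for almost every $y$, the sequence $f^y$ is either identically zero or strictly positive. In the second case $\eta_s/s\to(f_{k+1}h_k-f_kh_{k+1})^2/(f_kf_{k+1})$, and the limits for $h^+$ and $h^-$ sum to $X_k(f^y)$. The claim follows from \eqref{eq:translate} and Lemma~\ref{lem:second}.
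\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Theorem~\ref{thm:eighth} covers $\kappa=0$ and $\kappa\ge1$, so assume $0<\kappa<1$. The left inequality follows from Proposition~\ref{prop:twelfth}.

For the right inequality we may assume that $V(x)\to\infty$ as $|x|\to\infty$. Indeed, adding $\eps|x|^2$ to $V$ adds $2\eps$ to each $m_i$, and both energies converge as $\eps\to0$ because compactly supported test functions suffice. By Rellich's theorem, each $\cE_{j-1}$ then has a normalized minimizer $f\ge0$.

Apply $G$ to $f$ in the $j$th variable. This is a linear isometry commuting with translations in $y$, so it preserves the norm and the kinetic terms with $i\ne j$. Use each component of $Gf$ as a test function for $\cE_j$ and sum over the components. Proposition~\ref{prop:G}, integrated in $y$, and Lemma~\ref{lem:joint} give
\begin{align*}
\mu_j-\mu_{j-1}&\le\Big(\frac1{24}+\frac CN\Big)\Big(\int Y(f^y)\,dy+\int\nu f^2\Big)+Cm_j\Big(\frac1N+N^4\int Y(f^y)\,dy\Big)\\
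&\le m_j\Big(\frac1{24}+\frac{2C}N+CN^4\kappa\Big).
\end{align*}
Take $N=\lceil2\kappa^{-1/5}\rceil$ and sum over $j$.

The example \eqref{eq:example} has $\mu(A)-\mu(B)\ge\frac1{12}\sum_im_i$ for arbitrarily small $m_i$, so $\frac1{12}$ is optimal. The potential attaining $\frac1{24}$ is constructed at the end of Section~\ref{sec:ratio}.\qed

\begin{remark}
The term depending on $\kappa$ cannot be dropped from the right inequality. For $d=1$ and $V=16x^2$ we have $m=32$, $\mu(B)=4$, and $\mu(A)\le2$. So the least $c$ for which $\mu(B_\theta)-\mu(A_\theta)\le c\,\theta^2M$ holds for all $\kappa$ lies in $[\frac1{16},\frac18]$. We have not determined this one-sided constant, and we do not claim that the exponent $\frac15$ is optimal.
\end{remark}

\section{The ratio and its regularity threshold}\label{sec:ratio}

We now restore $\theta$. The additive bound does not by itself give Theorem~\ref{thm:ratio}(a), since $\mu(B_\theta)$ can be of order $\theta^2$.

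\begin{proof}[Proof of Theorem~\ref{thm:ratio}(a)]
Let $\zeta(t)=\mu(-\Delta+tV)$, so that $\mu(B_\theta)=\theta^2\zeta(\theta^{-2})$. For $t>0$ this function is positive and nondecreasing. Call its limit at infinity $\zeta_\infty$. If $\zeta_\infty=\infty$, Theorem~\ref{thm:eighth} gives the claim. Otherwise we must show that $\theta^{-2}\mu(A_\theta)\to\zeta_\infty$.

Fix $t>0$. When $t\theta^2\le1$, Theorem~\ref{thm:eighth} gives
\[
\mu(A_\theta[V])\ge\mu(A_\theta[t\theta^2V])\ge\theta^2\zeta(t)-t\theta^4M/8 .
\]
Hence $\liminf\theta^{-2}\mu(A_\theta)\ge\zeta_\infty$.

For the upper bound, let $g$ be a weak limit in $H^1(\R^d/\Z^d)$ of normalized ground states of $-\Delta+tV$ along a sequence $t\to\infty$. Then $\|g\|=1$, $\|\nabla g\|^2\le\zeta_\infty$, and $g=0$ almost everywhere outside $Z=\{V=0\}$. The periodic function $V^\theta(x)=\max_{\|y-x\|_\infty\le\theta}V(y)$ dominates $I_\theta V$, so Lemma~\ref{lem:sampling} gives
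\[
\theta^{-2}\mu(A_\theta)\le\zeta_\infty+\int_{Z\cap[0,1]^d}\theta^{-2}V^\theta g^2 .
\]
Next, $\sqrt V$ is Lipschitz. To see this, note that for each $x$ and $i$ there is $v$ with $0\le V(x+se_i)\le V(x)+vs+M_is^2/2$ for all $s$. This forces $v^2\le2M_iV(x)$, and then $\sqrt{V(x+se_i)}\le\sqrt{V(x)}+\sqrt{M_i/2}\,|s|$.

It follows that $V=O(\dist(\cdot,Z)^2)$. Therefore $\theta^{-2}V^\theta$ is uniformly bounded on $Z$, and tends to $0$ at every Lebesgue density point of $Z$. The integral tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Let $\theta\le1$, $r=\theta^{2/(p+2)}$, and $\eps=r^p=\theta^2/r^2$. By Taylor's theorem, both $S_\theta V-V$ and $I_\theta V-V$ are bounded by a constant times
\[
\theta^2(\dist(\cdot,Z)+\theta)^{p-2}\le\eps(\dist(\cdot,Z)+r)^p=O(\eps V+\eps^2).
\]
By Theorem~\ref{thm:exact} and Lemma~\ref{lem:sampling}, each of $\mu(A_\theta),\mu(B_\theta)$ is at most $1+O(\eps)$ times the other, plus $O(\eps^2)$. For small $r$ we have $V=\Omega(\eps)$ on at least half of every cube of side $r$. The Poincar\'e inequality on these cubes gives $\mu(B_\theta)=\Omega(\eps)$, and the claim follows.
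\end{proof}

The remaining examples come from one construction in $d=1$, in which the $n$th well vanishes at the points of $\theta_n\Z$ but not between them. Let $\ell_n=4^{-n^2}$ and $J_n=[2\ell_n,3\ell_n]$. Given a sequence $\theta_n$, put
\[
Z=\{0,1\}\cup\bigcup_{n\ge1}\big(\partial J_n\cup(J_n\cap\theta_n\Z)\big).
\]
Let $\psi\ge0$ be continuous on $[0,1]$ and vanish exactly at the endpoints. Let $w:(0,1]\to(0,\infty)$ satisfy $w(h)\to w_0\in(0,\infty]$ and $h^2w(h)\to0$ as $h\to0$. Set $W=0$ on $Z$, and
\[
W(x)=h^2w(h)\,\psi\Big(\frac{x-z}h\Big)\qquad\text{on each component }(z,z+h)\text{ of }[0,1]\setminus Z .
\]
Extend $W$ periodically. The next lemma is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:wells}
Given finitely many numbers $t>0$, one can choose irrationals $\theta_n\to0$ so that for each of these $t$ and all $n$,
\[
\frac{\mu(A_{\theta_n}[tW])}{\theta_n^2}\le\frac{\pi^2}{\ell_n^2},\qquad
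\frac{\mu(B_{\theta_n}[tW])}{\theta_n^2}\ge\min\Big\{\frac{\pi^2}{\ell_n^2}+tw_0\int_0^1\psi,\ \frac{\pi^2}{9\ell_{n+1}^2}\Big\}-\frac1n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(b)]
Take $\psi(s)=\sin^2\pi s$, $w(h)=\omega(h)/(4\pi^2h)$, and $t=1$. Then $w_0=\infty$, so the ratio at $\theta_n$ is $O(\ell_{n+1}^2/\ell_n^2)$, which tends to $0$.

On a component of length $h$ we have $|W''|\le\omega(h)/(2h)$, and $W'$ vanishes at the endpoints. Since $\omega(h)/h$ is nonincreasing, $|W'(x)-W'(y)|\le\frac12\omega(|x-y|)$ on the closure of each component. In particular $W=o(\dist(\cdot,Z))$, so $W'$ exists and vanishes on $Z$. Comparing two points in different components through the endpoints between them gives $|W'(x)-W'(y)|\le\omega(|x-y|)$ for all $x,y$. Now take $V(x)=W(x_1)$.
\end{proof}

\begin{proof}[Optimality of $\frac1{24}$ in Theorem~\ref{thm:sharp}]
Take $w=1$ and $\psi(s)=\frac12\min\{s,1-s\}^2$, and let $t$ range over the nonzero $M_i$. Then $W=\frac12\dist(\cdot,Z+\Z)^2$ is semiconcave with constant $1$, and $\int\psi=\frac1{24}$. For $V(x)=\sum_iM_iW(x_i)$ and large $n$, Lemma~\ref{lem:wells} gives $\mu(B_{\theta_n})-\mu(A_{\theta_n})\ge\theta_n^2(M/24-d/n)$.
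\end{proof}

\section{A dimension-free bound for bounded potentials}\label{sec:bounded}

The multilinear extension used in \cite{DSS} already gives Theorem~\ref{thm:bounded}, provided that we compare it with its mean on each cube in $L^2$ rather than pointwise.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume $a\ge1$. Let $f$ be a finitely supported $\eps$-p.g.s.\ of $A$, and put $T=\ip f{Lf}$, $U=\sum Vf^2$, and $g=If$. Identify $y+\{0,1\}^d$ with $\{-1,1\}^d$, and let $\widehat f_y(S)$ be the Boolean Fourier coefficients of $f$ on this cube. Put $w_k=\sum_y\sum_{|S|=k}\widehat f_y(S)^2$. The characters remain orthogonal on the solid cube, with mean square $3^{-|S|}$. As in \cite[Section 3]{DSS}, this gives
\[
1=\sum_kw_k,\qquad T=4\sum_kkw_k,\qquad\|g\|^2=\sum_k3^{-k}w_k,\qquad\|\nabla g\|^2=4\sum_k3^{1-k}kw_k .
\]
Thus $\sum_{k\ge1}w_k\le T/4$, $\|g\|^2\ge1-T/6$, and $\|\nabla g\|^2\le T$.

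Let $\bar g$ equal $\widehat f_y(\emptyset)$ on $y+[0,1)^d$, so that $\|g-\bar g\|^2=\sum_{k\ge1}3^{-k}w_k\le T/12$. By the hypothesis and the triangle inequality,
\[
\|\sqrt V\bar g\|\le\Big(a\sum_y\E_{x\in y+\{0,1\}^d}\big[V(x)\widehat f_y(\emptyset)^2\big]\Big)^{1/2}\le\sqrt a\,\Big(\sqrt U+\tfrac12\sqrt{\Lambda T}\Big).
\]
Since $\frac12+\frac1{\sqrt{12}}<\frac45$, we get $\|\sqrt Vg\|\le\sqrt a(\sqrt U+s\sqrt T)$ with $s=\frac45\sqrt\Lambda$. The matrix $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ has norm $\frac s2+\sqrt{1+s^2/4}\le e^{s/2}$. Therefore
\[
\mu(B)\le a\,\frac{T+(\sqrt U+s\sqrt T)^2}{1-T/6}\le\frac{a\,e^s(\mu(A)+\eps)}{1-T/6}.
\]
Finally $T\le\mu(A)+\eps\le\Lambda+\eps$, and $(1-\Lambda/6)^{-1}\le1+\Lambda/5\le e^{\sqrt\Lambda/5}$. Let $\eps\to0$.
\end{proof}

\appendix
\section{Deferred proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
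Let $u=-Lf$ and
\[
\Phi_k=\frac{(f_{k+1}-f_k)(f_{k-1}-f_k)(f_{k+1}-f_{k-1})}{3f_k}.
\]
Fix $k$ and write $b=f_k$, $c=f_{k+1}$, and $q=c-b$. Then
\[
X_k=\frac{(cu_k-q^2)^2+(bu_{k+1}-q^2)^2}{bc},
\]
\[
\Phi_k=\frac{3q^2u_k-qu_k^2-2q^3}{3b},\qquad\Phi_{k+1}=-\frac{3q^2u_{k+1}+qu_{k+1}^2+2q^3}{3c}.
\]
In the following combination the terms linear in $u$ cancel:
\begin{align*}
X_k+2(\Phi_k-\Phi_{k+1})&=\Big(\frac23+\frac c{3b}\Big)u_k^2+\Big(\frac23+\frac b{3c}\Big)u_{k+1}^2+\frac{2q^4}{3bc}\\
&\ge\frac23\big(u_k^2+u_ku_{k+1}+u_{k+1}^2\big).
\end{align*}
The sum of the last expression over $\Z$ is $2\|u\|^2-\frac13\ip u{Lu}=Y(f)$. Summing over $n'\le k<n$, we see that it suffices to show $\limsup_{n\to\infty}\Phi_n\ge0$ and $\liminf_{n'\to-\infty}\Phi_{n'}\le0$.

Since $f$ is positive and tends to $0$, there are arbitrarily large $n$ with $f_{n+1}\le f_n$. If also $f_{n-1}\ge f_n$, then $\Phi_n\ge0$. Otherwise each factor in the numerator is at most $f_n$ in absolute value, so $|\Phi_n|\le f_n^2/3$. This proves the first claim. The second follows by the reflection $k\mapsto-k$, which changes the sign of $\Phi$.
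\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wells}]
We will take $\theta_n<\ell_n$. Then $J_n$ contains $N\ge1$ consecutive points of $\theta_n\Z$, with $N+1\ge\ell_n/\theta_n$, and $W$ vanishes at all of them. The test function $\sin(\pi j/(N+1))$ on these points has Rayleigh quotient $2-2\cos\frac\pi{N+1}\le\pi^2\theta_n^2/\ell_n^2$. This is the first bound.

Now suppose $\theta_1,\dots,\theta_{n-1}$ have been chosen, and let $J'=[0,3\ell_{n+1}]$. For a candidate value $\theta$ of $\theta_n$, let $W_\theta$ be the periodic potential obtained by setting $W$ to zero on $J'$. It does not depend on the later choices, and $W_\theta\le W$. So it suffices to show that $\liminf_{\theta\to0}\theta^{-2}\mu(B_\theta[tW_\theta])$ is at least the stated minimum. Any small enough irrational then serves as $\theta_n$.

We may assume that this lower limit is finite. Along a sequence attaining it, the normalized periodic ground states $g_\theta$ are bounded in $H^1(\R/\Z)$. A subsequence converges weakly in $H^1$, and uniformly, to some $g$ with $\|g\|=1$. Outside $J'\cup J_n$ the potential $W_\theta$ is independent of $\theta$ and has finitely many zeros, so $g$ vanishes there. On $J_n$, apart from two end pieces of length less than $\theta$, we have $\theta^{-2}W_\theta(x)=w(\theta)\psi(\{x/\theta\})$, where braces denote the fractional part. Hence
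\[
\liminf\int\theta^{-2}W_\theta g_\theta^2\ge w_0\int_0^1\psi\cdot\int_{J_n}g^2,
\]
with the convention $\infty\cdot0=0$. The Dirichlet Poincar\'e inequality on the two intervals gives
\[
\liminf\|g_\theta'\|^2\ge\|g'\|^2\ge\frac{\pi^2}{\ell_n^2}\int_{J_n}g^2+\frac{\pi^2}{9\ell_{n+1}^2}\int_{J'}g^2 .
\]
Add $t$ times the first estimate to the second, and use $\int_{J_n}g^2+\int_{J'}g^2=1$.
\end{proof}

\end{document}
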